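# A two-body lattice glass solved at large connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-body lattice glass of Pica Ciamarra, Tarzia, de Candia and Coniglio on a random lattice of connectivity $k+1$, and prove that for large $k$ it follows the scenario of $p$-spin models. The liquid free energy is exact down to a Kauzmann temperature $T_K\simeq\mu\,[3/(8k^2\ln k)]^{1/3}$, and we compute the free energy of the glass below it. Glassy solutions of the cavity equation appear at $T_D\simeq2^{1/3}T_K$, below which equilibrium configurations are trapped for times exponential in the system size. No replica or cavity assumption is used.

---

In the mean field theory of glasses, a supercooled liquid meets two transitions [1]. At $T_D$ its phase space breaks into exponentially many long lived states. At a lower temperature $T_K$ the entropy of these states runs out, as in the random energy model [2]. Biroli and Mézard found this scenario in lattice gases on the Bethe lattice [3,4]. Pica Ciamarra, Tarzia, de Candia and Coniglio then obtained it with one species of particles and two-body interactions [5]. Solving numerically the cavity equation with one step of replica symmetry breaking (RSB), they found $T_D\simeq0.105\,\mu$ and $T_K\simeq0.087\,\mu$ at connectivity six. Later simulations support glassy dynamics on the random lattice [6], and show that in three dimensions the model does eventually crystallize [7]. To our knowledge the mean field scenario has not been proved for this model. Rigorous results exist for colorings [8], for the hard-core gas [9], and for positive interactions obeying a convexity condition [10], with partial results beyond convexity [11]. They do not cover this interaction, which has hard constraints and is neither ferromagnetic nor antiferromagnetic.

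In this paper we prove the scenario for large connectivity, and find both temperatures and the glass free energy in closed form. We use the planting method [12], the combination of second moments with concentration [13], entropy counting on regular graphs [14], and the relation between RSB and reconstruction on trees [15]. What is new is the solution of the model and the estimates leading to it.

We first recall the model. Let $d=k+1$. Each of $N$ sites carries $d$ positions, and the $dN$ positions are paired into bonds uniformly at random. A site is either a vacancy or holds one particle on one of its positions. In the second case the site across that bond must be a vacancy, and we say that the particle points to it. If $S$ is the set of vacancies and $K_i$ is the number of bonds from $i$ to $S$, the weight of $S$, the canonical partition function and the free energy are

$$W(S)=\prod_{i\notin S}K_i,\qquad Z_M=\sum_{|S|=M}W(S),\qquad F=-\frac TN\ln\sum_M z^{N-M}Z_M, \tag{1}$$

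with $z=e^{\mu/T}$ and $\mu>0$. We write $\alpha=M/N$, $\rho=1-\alpha$, $x=d\alpha$, $L(y)=y\ln y$, $h(y)=-L(y)-L(1-y)$ and $H=h(\alpha)$. The overlap of two configurations is $q=|S\cap S'|/M$.

The limit $N\to\infty$ is taken first, and "with high probability" (w.h.p.) and $o(N)$ refer to it. The symbols $O(\cdot)$ and $o(1)$ refer to $k\to\infty$, and $c,C$ are positive constants independent of $k$. We use Azuma's inequality in the following form [16]: a function of the pairing that changes by a bounded amount when two bonds exchange partners deviates from its mean by order $N$ with exponentially small probability.

The liquid is obtained by averaging the number of configurations. We count more generally *diluted* configurations, in which only $\sigma N$ of the particles point to a vacancy, while the others have no position and no constraint. The original model is $\sigma=\rho$. For a given $S$ their mean number is

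$$\binom{\rho N}{\sigma N}d^{\sigma N}\prod_{j=0}^{\sigma N-1}\frac{xN-j}{dN-1-2j}=e^{Nf(\sigma)+o(N)},$$

where

$$\begin{aligned}f(\sigma)&=\rho h(\sigma/\rho)+\sigma\ln d+L(x)-L(x-\sigma)+\tfrac12L(d-2\sigma)-\tfrac12L(d)\\&=\rho h(\sigma/\rho)+\sigma\ln x-\frac{\sigma^2}{2x}-\frac{\sigma^3}{6x^2}+O(x^{-3}+d^{-1}).\end{aligned}\tag{2}$$

The liquid entropy is $s(\alpha)=H+f(\rho)$, and differentiation gives $s''\le-1/\alpha^2$. Put $p=\sigma/x$ and $a=(x-\sigma)/(d-2\sigma)$. The maximum of $s+\rho\ln z$ is at the unique $\alpha(T)$ for which, with $\sigma=\rho$,

$$z=\frac{p}{a(1-p)^d}.\tag{3}$$

The free energy $F_{\rm liq}=-T(s+\rho\ln z)$ is the replica symmetric one of Ref. [5]. At fixed $\alpha$ the right side of (3) vanishes as $k\to\infty$, so $\alpha(T)\to0$ uniformly in $T$.

Everything is controlled by the parameter

$$\lambda=\frac1{2x^2H},\tag{4}$$

which grows as $T$ is lowered. We shall see that $1/2x^2$ is the variance per site of $\ln W$, while $H$ is the entropy of the vacancies.

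**Theorem.** *Fix $\Lambda>2$ and $0<\epsilon<1/2$. There is $c>0$ such that the following holds for all large $k$.*

*(i) If $\lambda\le2-k^{-c}$, then $F\to F_{\rm liq}$ in probability. If $\lambda\ge2+k^{-c}$, then w.h.p. $F$ exceeds $F_{\rm liq}$ by a positive amount independent of $N$.*

*(ii) If $2\le\lambda\le\Lambda$, then w.h.p.*

$$F=F_{\rm liq}+TH\left[(\sqrt{\lambda/2}-1)^2+O(k^{-c})\right].$$

*(iii) Let $1+\epsilon\le\lambda\le\Lambda$ and $M=\lfloor\alpha N\rfloor$. Draw an equilibrium configuration, and call its state the set of configurations having overlap at least $1-\epsilon$ with it. Then w.h.p.:*

- *The state has equilibrium probability $\exp\{-NH[(1-\lambda/2)_++o(1)]\}$.*
- *An independent equilibrium configuration has overlap outside $[\epsilon,1-\epsilon]$ with the first.*
- *Any Markov dynamics that preserves equilibrium and moves $o(N)$ particles per step, started from that configuration, stays in the state for a time exponential in $N$.*

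*(iv) The 1-step RSB equation with parameter $m=1$ has only the liquid solution if $\lambda\le1-\epsilon$. It has a glassy solution, with overlap $1-o(1)$, if $1+\epsilon\le\lambda\le\Lambda$.*

For $\lambda$ of order one, Eq. (3) gives $T/\mu=\alpha\,[1+O(k^{-1/4})]$. The temperature $T_K$ at which the liquid formula first fails, and the temperature $T_D$ at which the glassy solution appears, therefore obey

$$4k^2\Big(\frac{T_K}\mu\Big)^3\ln\frac{e\mu}{T_K}=1+O(k^{-c}),\qquad \frac{T_D}{T_K}\to2^{1/3}.\tag{5}$$

We begin the proof by showing that the liquid must end. In the *planted* ensemble, a lattice and a diluted configuration are drawn together, uniformly among compatible pairs. Given the configuration, the unused positions are paired uniformly, and a fraction $a$ of them belong to vacancies. The limiting law of $K_i$ is thus $1+{\rm Bin}(k,a)$ for a pointing particle, and ${\rm Bin}(d,a)$ for the others. Averaged over particles, the first four moments of $K-x$ are

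$$O(\alpha),\qquad x-(\sigma/\rho)^2+O(\alpha x),\qquad x+O(1+\alpha x),\qquad 3x^2+O(x+\alpha x^2).$$

Expand the logarithm to fourth order, replacing $K=0$ by $1$, and compare with (2). This gives

$$\rho\langle\ln K\rangle=s-H+\lambda H\left[(\sigma/\rho)^2-\tfrac12\right]+O(x^{-5/2}+d^{-1}).\tag{6}$$

Take $\sigma=\rho$, and suppose that $\Sigma_0=s-\rho\langle\ln K\rangle$ is negative. By Azuma's inequality in the planted ensemble, all but an exponentially small part of $\mathbb EZ_M$ comes from sets with $W(S)\ge e^{N(s+|\Sigma_0|/2)}$. By Markov's inequality, w.h.p. no such set exists. This holds uniformly for $M/N$ near $\alpha(T)$, and other values of $M$ are negligible by strict concavity of $s$. Hence the liquid formula fails whenever $\Sigma_0<0$, for any $k\ge2$. For example, $k=5$ and $\alpha=0.173$ give $s\approx0.127$ and $\rho\langle\ln K\rangle\approx0.134$, so that $T_K>0.080\,\mu$.

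By (6), $\Sigma_0=-(1-2/\lambda)/4x^2+O(x^{-5/2}+d^{-1})$. This is negative if $\lambda\ge2+k^{-c}$ and $x$ exceeds a large constant. If instead $x$ has a finite limit as $k\to\infty$, then $-\Sigma_0$ tends to the relative entropy of $1+{\rm Poisson}(x-1)$ with respect to ${\rm Poisson}(x)$, which is positive. This proves the second half of (i). From now on $\lambda\le\Lambda$, so that $x\ge d^{1/4}$.

The converse needs two estimates on pairs of configurations. The first concerns small overlaps.

**Estimate A.** *Let $\sigma$ be bounded away from zero. The mean number of pairs of diluted configurations with $q\le q_0=1/(20\Lambda)$ is at most $e^{o(N)}$ times the square of the mean number of configurations.*

Label a position $+$ if it holds a particle, $-$ if its partner does, and $0$ otherwise. Let $\omega$ be the following law on the local state of a site:

- With probability $\alpha$ it is a vacancy, and each position is independently $-$ with probability $p$.
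- With probability $\sigma$ it has one $+$, placed uniformly.
- Otherwise it holds a particle that does not point.

Let $\pi$ be the resulting law of one label. With $\mathcal S$ the Shannon entropy, one has $H+f(\sigma)=\mathcal S(\omega)-\frac d2\mathcal S(\pi)$. By Stirling's formula, the mean number of pairs with empirical laws $\hat\omega,\hat\pi$ has exponent $\mathcal S(\hat\omega)-\frac d2\mathcal S(\hat\pi)$. The averages of $\ln\omega$ and $\ln\pi$ are the same in every configuration. So it suffices to show that

$$\Psi=\tfrac d2{\rm KL}(\hat\pi\,\|\,\pi\otimes\pi)-{\rm KL}(\hat\omega\,\|\,\omega\otimes\omega)\le0,$$

where KL is the relative entropy.

Let $u_+N$ and $u_-N$ count the bonds used by both configurations, in the same and in opposite directions. Put $\gamma=q\alpha$, $u_0=\sigma^2/d$, $\Delta=u_++u_--2u_0$, and

$$D(y,y_0)=y\ln(y/y_0)-y+y_0\le(y-y_0)^2/y_0 .$$

The number of positions per site is $u_+$ for each of the label pairs $(\pm,\pm)$, and $u_-$ for each of $(\pm,\mp)$. It is $\sigma-2u_0-\Delta$ for each of the four pairs with one zero. Therefore

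$$\tfrac d2{\rm KL}(\hat\pi\,\|\,\pi\otimes\pi)\le D(u_+,u_0)+D(u_-,u_0)+3\Delta^2/\sigma .$$

In the site term we keep four disjoint classes of sites and use the log-sum inequality. Sites having a position $(+,+)$, $(+,-)$ or $(-,+)$ contribute at least $D(u_+,u_0)+2D(u_-,u_0)$. Sites vacant in both configurations carry all the positions $(-,-)$, and their labels are independent under $\omega\otimes\omega$. They contribute at least $D(\gamma,\alpha^2)+D(u_+,d\gamma p^2)$. Thus

$$\Psi\le3\Delta^2/\sigma-D(u_-,u_0)-D(u_+,d\gamma p^2)-D(\gamma,\alpha^2).\tag{7}$$

Now $\Delta=(u_--u_0)+(u_+-d\gamma p^2)+dp^2(\gamma-\alpha^2)$, so the first term is at most $9/\sigma$ times the sum of the three squares. Since $D(y,y_0)/(y-y_0)^2$ decreases with $y$,

$$D(y,y_0)\ge(y-y_0)^2\,\frac{\ln(y_1/y_0)-1}{y_1}\qquad\text{for }y,y_0\le y_1 .$$

With $y_1=1$ this absorbs the first two squares, because $u_0$ and $d\gamma p^2$ are at most $1/x$. With $y_1=q_0\alpha$ it gives $(\gamma-\alpha^2)^2$ the coefficient $[20\Lambda-o(1)]\ln(1/\alpha)/\alpha$. This exceeds the required $9d^2p^4/\sigma\le18\Lambda H/\alpha^2$, and Estimate A follows.

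For larger overlaps we compare the pairing with independent variables. Divide the sites into a bounded number of classes of densities $r_j$, with $r_0\ge6/7$. Consider a nonnegative function of the classes of the partners of the positions in class $0$. We claim that its mean is at most $e^{o(N)}$ times its mean when these classes are drawn independently from $r$.

Both laws are uniform given the frequencies of the partner classes, so it suffices to compare the probabilities of those frequencies. Write them as $r_j(1-\varepsilon y_j)$, where $\varepsilon=(1-r_0)/r_0\le1/6$. The remaining positions then have frequencies $r_j(1+y_j)$, so $-1\le y_j\le1/\varepsilon$. Let $\varphi(y)=L(1+y)-y$. For independent draws, the probability is $\exp[-dNr_0\sum_jr_j\varphi(-\varepsilon y_j)+o(N)]$. For the pairing, given numbers of bonds between classes have probability $e^{-dNI/2+o(N)}$, where $I$ is the mutual information between the classes at the two ends of a bond. Merging the nonzero classes at one end gives

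$$I\ge r_0\sum_jr_j\,[\varphi(-\varepsilon y_j)+\varepsilon\varphi(y_j)].$$

The claim follows from $\varepsilon\varphi(y)\ge\varepsilon y^2/(2+2y/3)\ge\varepsilon^2y^2\ge\varphi(-\varepsilon y)$.

We apply this to a family of weights covering both the diluted model and powers of $W$. For $m,\kappa\in[1/\Lambda,1]$, put $b=x(1-\kappa)/\kappa$ and

$$\begin{gathered}U(S)=\prod_{i\notin S}(K_i+b)^m,\qquad v=m^2\kappa^4\lambda H,\\ w=m\Big[\rho\ln(x+b)-\frac{\kappa^2}{2x}+\frac{\kappa^3}{3x^2}-\frac{3\kappa^4}{4x^2}\Big]+\frac v2 .\end{gathered}$$

Given $\theta,\delta\in(0,1)$, call $S$ *good* if

$$U(S)\ge e^{N(w+v/2-\delta H)}\tag{8}$$

and if, for every $q$, the sets $S'$ at overlap $q$ from $S$ satisfy

$$\sum_{S'}U(S')\le\exp N\Big[w+\frac{q^2v}2+(1+5\theta)(1-q)H+\frac{7\delta H}\theta\Big].\tag{9}$$

**Estimate B.** *Let $v\le2H$ and $\eta=\alpha^{1/10}$. For fixed $\theta$ there is $c_1>0$ such that, for $\delta\ge\alpha^{c_1}$,*

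$$\mathbb E\,U(S)\le e^{N[w+O(\eta H)]},\qquad\mathbb E[U(S);\,S\text{ not good}]\le e^{N(w-\delta^2H/5)}.$$

Take $c_1<\min(\theta^2,1/20)$. In the proof we omit factors $e^{O(\eta H)N}$. Since $x^{-2}\le2\Lambda H$, these cover errors per site of order $\alpha x^{-1/3}$, $x^{-5/2}$, $1/d$ and $\alpha^2$.

Let $y=(K-x)/(x+b)$, and let $g(K)$ be the function $\min\{m[y-\ln(1+y)],\,x^{-1/2}\}$ minus its mean under ${\rm Bin}(d,\alpha)$. A fourth order expansion shows that this mean is $m\rho\ln(x+b)-w+v/2$, within the omitted errors. If $S$ has $n_S$ internal bonds, then

$$\sum_{i\notin S}y_i=\frac{\alpha xN-2n_S}{x+b}\le\alpha N .$$

By the formula for bond counts above, $2n_S<(1-x^{-1/3})\alpha xN$ has probability at most $e^{-\alpha x^{1/3}N/4+o(N)}$. Outside the union of these events over all $S$,

$$U(S)\le\exp\Big[N(w-v/2)-\sum_{i\notin S}g(K_i)\Big].\tag{10}$$

On that union, (10) holds with an extra factor $e^{\alpha N}$.

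Consider one site under independent draws. Let $K$, $K'$ and $K^A$ count its bonds to $S$, $S'$ and $A=S\cap S'$. Put $g=g(K)$, $g'=g(K')$ and $G=\mathbb E[g\,|\,K^A]$. Up to a constant, $g=m\kappa^2(K-x)^2/2x^2$, with an error $O(x^{-3/2})$ in every fixed $L^r$ norm. The multinomial moments then give, within the omitted errors,

$${\rm Var}\,g=v,\qquad{\rm Cov}(g,g')={\rm Cov}(g,G)={\rm Cov}(g',G)={\rm Var}\,G=q^2v.$$

These variables are bounded by $x^{-1/2}$ and have third absolute moments $O(x^{-3})$. For any combination $\Phi$ of them with bounded coefficients, the comparison with independent draws yields

$$\mathbb E\exp\sum_i\Phi_i\le\exp\big(\tfrac12N\,{\rm Var}\,\Phi\big).\tag{11}$$

Adding or dropping $O(\alpha N)$ sites in the sum is an omitted error. In particular $\mathbb EU^2\le e^{N[2w+O(H)]}$. Since $\alpha x^{1/3}\gg H$, the Cauchy–Schwarz inequality lets us discard the lattices on which (10) fails. The first assertion now follows from (10) and (11).

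For the second assertion, we require (8), the inequality $\sum_ig_i\ge-N(v+\delta H)$, and, for every $A\subset S$ with $|A|=qM$,

$$\sum_i(g_i-G_i)\le N\Big[-(1-q^2)v+\theta(1-q)v+\frac{\alpha h(q)+\delta H}\theta\Big].\tag{12}$$

Chernoff bounds with $\Phi=-(1\mp\delta/2)g$ show that violations of the first two requirements contribute at most $e^{N(w-\delta^2H/4)}$ each to $\mathbb EU$. With $\Phi=-g+\theta(g-G)$, a violation of (12) for one $A$ contributes at most $e^{N[w-\alpha h(q)-\delta H]}$. There are at most $e^{N\alpha h(q)}$ sets $A$ of that size.

When the requirements hold, $\sum_iG_i\ge-N(q^2v+R)$, where

$$R=\delta H+\theta(1-q)v+[\alpha h(q)+\delta H]/\theta .$$

Take $\Phi=G-g-g'$, whose variance is $(2-q^2)v$. This gives

$$\mathbb E[U(S)U(S');\text{ requirements hold}]\le e^{N(2w+q^2v/2+R)}.$$

The number of sets $S'$ is at most $e^{N[(1-q)H+2\alpha h(q)]}$. Moreover $h(q)\le(1-q)\ln[e/(1-q)]$. Treating $1-q$ above and below $e\alpha^{\theta^2}$ separately, we get $\alpha h(q)\le\theta^2(1-q)H+\delta H$. By Markov's inequality, violations of (9) then contribute at most $e^{N(w-\delta H)}$ for each $q$. This proves Estimate B.

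We can now compute the free energy. Take $m=1$, suppose $\kappa^4\lambda\le2-k^{-c}/2$, and choose

$$\sigma=\rho\,[\kappa-\kappa^2(1-\kappa)/x].$$

The case $\kappa=1$ is the original model. Give each diluted configuration the weight $b^{(\rho-\sigma)N}$, with $0^0=1$, and let $Z'$ be the total weight. The weight carried by a set $S$ is at most $U(S)$, as one sees by expanding the product. Substitution in (2) gives $f(\sigma)+(\rho-\sigma)\ln b=w+O(\eta H)$. By Estimate B, the planted set is therefore good w.h.p.

Choose $\theta=q_0/5$ and $\delta=\alpha^{c_1}$. For $q\ge q_0$, the exponent in (9) is

$$w+H-H\Big[(q-q_0)(1-q)+q^2\big(1-\tfrac12\kappa^4\lambda\big)-7\delta/\theta\Big].$$

The bracket is much larger than $\eta$ when $c$ is small, because $\alpha\le k^{-1/2}$ whenever $\lambda\ge1$. These overlaps thus contribute less than $\mathbb EZ'$. By Estimate A and Markov's inequality, the smaller overlaps contribute at most $e^{o(N)}\mathbb EZ'$.

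The planted lattice has density $Z'/\mathbb EZ'$ with respect to the uniform one. Under the planted law this density is w.h.p. at least $1/N$, and we have just shown that it is w.h.p. at most $e^{o(N)}$. Consider the event that it lies between these bounds and that some set $S$ has the planted distribution of the $K_i$, up to $o(N)$ sites. This event has probability at least $e^{-o(N)}$ for a uniform lattice. By Azuma's inequality, applied to the distance from the event, a uniform lattice w.h.p. differs from such a lattice in only $o(N)$ bonds.

For $\kappa=1$, remove the particles that point along the changed bonds. At least $e^{Ns-o(N)}$ distinct configurations remain, with $M+o(N)$ vacancies. Starting from a slightly smaller $\alpha$ and removing further particles gives the same bound at exactly $M$. Markov's inequality supplies the upper bound, so $N^{-1}\ln Z_M\to s$. This completes (i).

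For $\lambda>2-k^{-c}$, choose $\kappa^4\lambda=2-k^{-c}$. We obtain a set obeying (6), for which a fraction at most $e^{-x/2}$ of the sites have $K_i=0$. Start from $\alpha-d^{-3}$, empty those sites, and empty others until there are $M$ vacancies. Each removal lowers the weight by at most a factor $d$. Equation (6) then gives the lower bound in

$$\frac1N\ln Z_M=s-H\left[(\sqrt{\lambda/2}-1)_+^2+O(k^{-c})\right]\qquad(1\le\lambda\le\Lambda).\tag{13}$$

For the upper bound take $\kappa=1$ and $m=\min(1,\sqrt{2/\lambda})$. Then $Z_M^m\le\sum_SU(S)$. By Estimate B, w.h.p. $N^{-1}\ln Z_M\le(H+w)/m+O(\eta H)$, which is the right side of (13). Finally, $s''\le-1/\alpha^2$ shows that densities with $|M/\alpha N-1|\ge H^{1/3}$ lose at least $cH^{2/3}\gg H$ in the exponent of (1). This proves (ii).

The same choice of $\kappa$ and $m$ describes the states. Put $\lambda'=\min(\lambda,2)$, so that $v=\lambda'H$, and take $\theta$ and then $\delta$ small and fixed. By (13) and Estimate B, sets that are not good have exponentially small equilibrium probability. We also have $(\sum W)^m\le\sum U$ for any family of sets.

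For a good $S$, Eqs. (9) and (13) therefore bound the probability of overlap $q$ by

$$\exp\frac{NH}m\big[-q(1-q)+5\theta+8\delta/\theta\big].$$

This excludes $q\in[\epsilon,1-\epsilon]$. By (8) and (9), the weight at overlap $q$, divided by $W(S)$, is at most

$$\exp\frac{NH}m\Big[(1-q)\Big(1+5\theta-\lambda'\frac{1+q}2\Big)+\frac{8\delta}\theta\Big].\tag{14}$$

The inner parenthesis is negative for $q\ge1-\epsilon$. So the exponent in (9) is largest there at $q=1$, and together with (8) this gives the probability of the state.

For $1-\epsilon\le q\le1-\epsilon/2$, the bound (14) is exponentially small. Start the dynamics from equilibrium conditioned on $S$. By stationarity, its law at any time is at most the equilibrium law divided by the probability of $S$. At each step it thus lies in this range of overlaps with exponentially small probability. It cannot leave the state without visiting the range, and a union bound over time proves (iii).

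We turn to the cavity equation, with $\sigma=\rho$. In Ref. [5] a branch has partition functions $Z_0$, $Z_{\rm int}$ and $Z_{\rm ext}$, according to whether its root is empty, points into the branch, or points outward. Put $P=Z_0/(Z_0+Z_{\rm int})$ and $Q=Z_{\rm ext}/(Z_0+Z_{\rm int}+Z_{\rm ext})$. Merging $k$ branches gives

$$P=\frac1{1+\Gamma\Pi},\quad Q=\frac\Pi{1+\Pi+\Gamma\Pi},\qquad\Gamma=\sum_lP_l,\quad\Pi=z\prod_l(1-Q_l).\tag{15}$$

Its only homogeneous solution is the liquid, $(P,Q)=(a,p)$.

The RSB equation at $m=1$ asks for a law that is reproduced when the merged branch is weighted by its partition function. Normalize each branch by $Z_0+Z_{\rm int}$. By multilinearity, the mean partition functions of any solution are those of the liquid. Hence $\xi=P/a$ and $\zeta=(1-p)Q/[p(1-Q)]$ have mean one. In these variables the recursion is

$$(\xi,\zeta)=\frac{(X,1)}{aX+(1-a)Y},\qquad X=\prod_l(1-p+p\zeta_l),\quad Y=\frac1k\sum_l\xi_l,\tag{16}$$

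with independent inputs, and with the output weighted by the denominator.

As in Ref. [15], this is an inference problem. Generate the liquid on a tree from the label of the root position, as follows:

- Label $-$ makes the root empty. An empty site gives each sub-branch the label $+$ with probability $p$, and $0$ otherwise.
- Label $+$ gives all sub-branches the label $0$.
- Label $0$ makes the root empty with probability $a$. Otherwise one random sub-branch gets $-$ and the others get $0$.

A law $\nu$ of $(\xi,\zeta)$ represents an observation of the label, distributed as $\nu$, $\xi\nu$ or $\zeta\nu$ when the label is $0$, $-$ or $+$. We write $\mathbb E_0,\mathbb E_\pm$ for these averages. Equation (16) is Bayes' rule, and the overlap of $\nu$ is $q=\mathbb E_-P=\mathbb E_0P^2/a$.

We claim that, for $x\le d^{0.34}$, two iterations transform $q$ into $q''$ with

$$q''\le d^{-c}\ \text{ if }\ q\lambda\le1-\epsilon/2,\qquad q''\ge1-d^{-c}\ \text{ if }\ q\lambda\ge1+\epsilon/2.\tag{17}$$

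In the first iteration, given the state of the root, $kaY$ is a sum of independent variables in $[0,1]$ with total mean at least $[1-o(1)]x$. The event $\mathcal G=\{Y\ge1/2\}$ thus fails with probability at most $e^{-cx}$ under every label. On $\mathcal G$ we have $\zeta=(1-P)/[(1-a)Y]\le3$. Under label $0$, an occupied root gives $Y-1$ second moment $[q+o(1)]/x$ and fourth moment $O(x^{-2})$. An empty root has probability $a$, and $\mathbb E_0P^2\le a=o(1/x)$. Therefore

$$\mathbb E_0[(\zeta-1)^2;\mathcal G]=\frac{q+o(1)}x,\qquad\mathbb E_0[\zeta-1;\mathcal G]=O(e^{-cx}).$$

In the second iteration, restrict to $\mathcal G$ in every sub-branch. Since $d/x^3\simeq2\lambda\ln(1/\alpha)$, for fixed $|t|<1$ we have

$$\mathbb E_-X^t=\mathbb E_0\big[(1-p+p\zeta)^{1+t};\mathcal G\big]^k=\alpha^{-t(1+t)q\lambda+o(1)}.$$

By Chernoff's bound, $\ln X/\ln(1/\alpha)$ lies within $\epsilon/8$ of $q\lambda$, except with probability $d^{-c}$. Also $\mathbb E_-Y=1-p+p\,\mathbb E_0\xi\zeta\le2$, so $1/2\le Y\le\alpha^{-\epsilon/8}$ with a similar exception. Inserting these bounds in $P=aX/[aX+(1-a)Y]$ proves (17).

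Start the iteration by revealing the labels of the $k$ sub-branches, for which $q=1$. Each iteration moves the revealed labels one generation deeper. The posteriors form a reverse martingale, so their laws converge to a solution. If $\lambda\ge1+\epsilon$, Eq. (17) keeps its overlap at least $1-d^{-c}$. This is the glassy solution.

It remains to exclude other solutions than the liquid when $\lambda\le1-\epsilon$. Any solution then satisfies

$$q\,d/x^3\le d^{-c}\tag{18}$$

for some $c>0$. This follows from (17) if $x\le d^{0.34}$, and is automatic otherwise.

Let $\mathcal I$ be the mutual information between a label and its observation. Place observations $\mathcal O_j$ on the $k^n$ branches at depth $n$. For a solution, the chain rule gives

$$\mathcal I=\sum_jI(\tau;\mathcal O_j\,|\,\mathcal O_1,\dots,\mathcal O_{j-1}),\tag{19}$$

where $\tau$ is the root label. Fix $j$, let $\tau'$ be the label of branch $j$, and number the sites on the path to it from $0$ (the root) to $n-1$.

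Call a path site *regular* if the values of $P$ on its side branches, computed from the earlier observations, sum to at least $x/2$. This fails with probability at most $e^{-cx}$, whatever the labels on the path. If all path sites are regular, then $Q\le2/x$ along the path for each value of $\tau'$. On the domain $0\le P\le1$, $0\le Q\le2/x$, differentiation of (15) bounds the Jacobian of the map of $(P,xQ)$ at site $i$, entry by entry, by

$$\frac Cx\begin{pmatrix}P_i^\circ&P_i^\circ\\1&P_i^\circ\end{pmatrix}.$$

Here $P_i^\circ$ is the value of $P$ obtained with the input $(a,p)$ from the path. In a product of these matrices the entry $1$ cannot be used twice in succession. Changing $\tau'$ therefore changes the logarithm of the posterior of $\tau$ by at most

$$\mathcal D=C^nx^{2-n}\sum_J\prod_{i\in J}P_i^\circ,$$

where $J$ runs over the subsets of $\{1,\dots,n-2\}$ with at least $(n-3)/2$ elements.

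Given the labels on the path and the occupations of its sites, the $P_i^\circ$ are independent. Jensen's inequality gives $\mathbb E_0(P_i^\circ)^2\le aq$. The conditional mean of $(P_i^\circ)^2$ is thus at most $q$ if site $i$ is empty, and at most $2aq$ if it points to a side branch. If it points along the path, its side observations have density at most $3$ with respect to the latter case, provided the site is regular. Finally, going up the path from $\tau'$, each site $i\le n-2$ is empty with probability at most $a+1/k\le2a$, given the occupations below it. Hence

$$\mathbb E\Big[\prod_{i\in J}(P_i^\circ)^2;\text{ all regular}\,\Big|\,\tau'\Big]\le(Caq)^{|J|}.$$

A channel whose rows agree within factors $e^{\pm\mathcal D}$ contracts relative entropy by a factor $\min(1,C\mathcal D^2)$. To see this, bound the output by $\chi^2$ and apply Pinsker's inequality to the input. Moreover, given the earlier observations, the information between $\tau'$ and $\mathcal O_j$ is at most the posterior average of ${\rm KL}(\text{law of }\mathcal O_j\text{ given }\tau'\,\|\,\text{law of }\mathcal O_j)$. The prior average of this quantity is $\mathcal I$. Summing (19) over $j$, we obtain

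$$\mathcal I\le\Big[C^nd^3\,(qd/x^3)^{(n-3)/2}+nk^ne^{-cx}\Big]\,\mathcal I .$$

By (18), the bracket is less than one for a suitable fixed $n$ and all large $k$. So $\mathcal I=0$ and the solution is the liquid, which completes (iv).

In conclusion, at large connectivity the two-body lattice glass has a dynamical transition followed by a Kauzmann transition, located by Eq. (5). Between them the liquid free energy is exact, although the system is trapped in one of about $e^{NH(1-\lambda/2)}$ states. Below $T_K$ the excess free energy has the form of the random energy model [2], with $m\simeq(T/T_K)^{3/2}$. A similar frozen phase has been found by the replica method for submatrices of large average [17]. The limiting ratio $T_D/T_K=2^{1/3}\approx1.26$ is close to the value $1.21$ given by the numerical solution of Ref. [5].

These results concern the Bethe lattice only. For $k=5$ we have proved just the bound $T_K>0.080\,\mu$, and our description of the glass requires $T/T_K$ to stay bounded away from zero.

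---

[1] T. R. Kirkpatrick and D. Thirumalai, Phys. Rev. B **36**, 5388 (1987).

[2] B. Derrida, Phys. Rev. B **24**, 2613 (1981).

[3] G. Biroli and M. Mézard, Phys. Rev. Lett. **88**, 025501 (2002).

[4] O. Rivoire, G. Biroli, O. C. Martin and M. Mézard, Eur. Phys. J. B **37**, 55 (2004).

[5] M. Pica Ciamarra, M. Tarzia, A. de Candia and A. Coniglio, Phys. Rev. E **67**, 057105 (2003); cond-mat/0210144.

[6] A. de Candia, M. Mauro and A. Coniglio, EPL **90**, 46004 (2010).

[7] A. Seif, E. S. Loscar and T. S. Grigera, arXiv:1412.4744.

[8] V. Bapst, A. Coja-Oghlan, S. Hetterich, F. Raßmann and D. Vilenchik, Commun. Math. Phys. **341**, 543 (2016).

[9] N. Bhatnagar, A. Sly and P. Tetali, Electron. J. Probab. **21** (2016); J. Ding, A. Sly and N. Sun, Acta Math. **217**, 263 (2016).

[10] A. Coja-Oghlan, F. Krzakala, W. Perkins and L. Zdeborová, Adv. Math. **333**, 694 (2018); A. Coja-Oghlan, M. Hahn-Klimroth, P. Loick, N. Müller, K. Panagiotou and M. Pasch, arXiv:2007.07494.

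[11] T. Dominguez and J.-C. Mourrat, arXiv:2406.15233.

[12] D. Achlioptas and A. Coja-Oghlan, in *Proc. 49th FOCS* (2008), p. 793.

[13] A. M. Frieze, Discrete Math. **81**, 171 (1990).

[14] Á. Backhausz, C. Bordenave and B. Szegedy, arXiv:2102.02653.

[15] M. Mézard and A. Montanari, J. Stat. Phys. **124**, 1317 (2006).

[16] N. C. Wormald, in *Surveys in Combinatorics 1999* (Cambridge University Press), p. 239.

[17] V. Erba, F. Krzakala, R. Pérez Ortiz and L. Zdeborová, J. Stat. Mech. (2024) 013403.
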